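\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Radial symmetry by balance of forces on chords]{Nonlinear Aggregation-Diffusion Equations:\\ Radial Symmetry by Balance of Forces on Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Hittmeir, Volzone and Yao proved that a bounded mass density in which nonlinear diffusion balances a nonlocal radial attraction is radially decreasing about some point. We give a short proof that uses neither the free energy nor a symmetrization flow. In equilibrium, the attraction along each chord of a superlevel set adds up to zero, whereas two parallel chords always pull their midpoints towards each other. Summing over all pairs of chords shows that the midpoints lie on a hyperplane. The argument is the same for all diffusion exponents, needs no moment condition, and allows a radially increasing confining potential of arbitrary growth.
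\end{abstract}

\maketitle

\section{Introduction}

A population whose members attract each other at a distance but resist crowding is often described by a density $\rho(t,x)\geq0$ solving
\begin{equation}\label{aggregation}
\partial_t\rho=\Delta\rho^m+\nabla\cdot\big(\rho\,(\nabla W*\rho)\big),\qquad x\in\R^d,\ t\geq 0.
\end{equation}
Here $m>0$, and the potential $W$ is an increasing function of $|x|$. Models of chemotaxis, swarming and self-gravitating matter take this form; see the survey \cite{BCG}. A first step in describing the evolution is to decide whether every equilibrium inherits the rotational symmetry of $W$.

For global minimizers of the associated free energy this follows from rearrangement inequalities. For compactly supported equilibria with Newtonian attraction it was obtained by moving planes \cite{Strohmer,CCV}. The general answer is the main theorem of Carrillo, Hittmeir, Volzone and Yao \cite[Theorem 2.2]{CHVY}. For every $m>0$ and a large class of attractive potentials, each bounded stationary state of finite mass that satisfies a moment condition is radially decreasing about some point, whatever its support. Their result on the long time behavior of the planar Keller-Segel model rests on this theorem, as does the uniqueness theory of \cite{DYY}.

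The proof in \cite{CHVY} deforms a nonradial stationary state by continuous Steiner symmetrization \cite{BLL,Brock}. This flow slides the intervals that make up the sections of the superlevel sets and merges them when they collide. A chain of quantitative estimates shows that the interaction energy drops at a linear rate. For $m>1$ the flow is then slowed down at low heights, so that it preserves the support, and the resulting error is controlled by a transport estimate. Finally, a Taylor expansion shows that the free energy can change only to second order, a contradiction. A shorter route \cite[Section 2.4]{CHVY} keeps the flow and the linear decay estimate and replaces the rest by the theory of Wasserstein gradient flows, under extra assumptions on $W$, $m$ and the second moment. The method has been adapted to more singular kernels \cite{CHMV}, compactly supported kernels \cite{AB}, active scalar equations \cite{GPSY} and rates of equilibration \cite{Shu}. Recent variants for fractional elliptic equations \cite{LSW,WX} also run the flow and compare energies along it. We know of no earlier proof of the general theorem that avoids the flow.

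In this work we prove the theorem in full without deforming the density at all. Fix a direction, and call a \emph{chord} any bounded connected component of the intersection of a superlevel set $\{\rho>h\}$, $h>0$, with a line in that direction. The density is a superposition of chords, which we may picture as parallel rods. Two observations suffice. First, in equilibrium the total attraction along each rod vanishes, because $\rho$ takes the same value at its two ends. Second, the longitudinal force between two rods pulls their midpoints together. Multiply the force on each rod by a bounded, strictly increasing function of its midpoint, and sum over all rods. The result is zero by the first observation. By the second, all pairs of rods contribute with the same sign. Hence all midpoints have the same longitudinal coordinate, which gives symmetry and monotonicity at once.

The ingredients have a history. The decomposition into chords is the one behind continuous Steiner symmetrization, and our Lemma \ref{lem:sign} is a qualitative form of the two-interval computation in \cite[Lemma 2.16]{CHVY}. Our weighted sum is formally the rate at which the interaction energy would drop if a chord with midpoint $c$ moved with velocity $-\arctan c$. The velocities in \cite{Brock} and \cite{CHVY} are $-c$ and $-\sgn c$, and further variants appear in \cite[Section 4]{Shu}. Comparing the potential at the two ends of a chord goes back to Lichtenstein's proof that a rotating fluid body has an equatorial plane of symmetry \cite{Lichtenstein}, see also \cite{Lindblom}. That argument examines a chord with extremal midpoint, which need not exist in our setting. Pairing an odd force with an increasing function is the usual virial device, as in \cite[Section 3]{Shu}. Our contribution is to apply this device to the midpoints of the chords, in place of the positions of the particles, and to combine it with the exact balance on each chord. The diffusion then drops out, and only a sign has to be checked.

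Section 2 contains the proof, which relies only on basic real analysis. It shows that two hypotheses of \cite[Theorem 2.2]{CHVY} are superfluous, namely the subadditivity condition on $W$ and the moment condition on $\rho$. In Section \ref{sec:V} we add a confining potential and remove the growth restrictions imposed on it in \cite[Section 2.5]{CHVY}, where an extension for $m\leq 1$ was anticipated. We do not revisit the results of \cite[Sections 3 and 4]{CHVY} on minimizers and long time asymptotics.

\section{Radial symmetry of stationary states}

Fix $d\geq1$ and $m>0$. Our hypotheses on the potential are the first three of \cite{CHVY}: for some $C_w>0$,
\begin{enumerate}
\item[(K1)] $W(x)=\omega(|x|)$, where $\omega\in C^1(0,\infty)$ and $\omega'(r)>0$ for all $r>0$;
\item[(K2)] $\omega'(r)\leq C_w r^{1-d}$ for $r\leq1$;
\item[(K3)] $\omega'(r)\leq C_w$ for $r>1$.
\end{enumerate}
The symbol $L^1_+(\R^d)$ stands for the nonnegative integrable functions.

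\begin{definition}\label{def:stationary}
A density $\rho\in L^1_+(\R^d)\cap L^\infty(\R^d)$ is a \textbf{stationary state} of \eqref{aggregation} if, as distributions on $\R^d$,
\begin{equation}\label{steady}
\nabla\rho^m=-\rho F,\qquad\text{where } F:=\nabla W*\rho .
\end{equation}
\end{definition}

By (K1)-(K3), $\nabla W$ is integrable on the unit ball and bounded outside it. So for any $\rho\in L^1_+(\R^d)\cap L^\infty(\R^d)$ we have
\begin{equation}\label{bound}
\sup_{x\in\R^d}\int_{\R^d}|\nabla W(x-y)|\,\rho(y)\,dy\leq C\big(\|\rho\|_{L^\infty}+\|\rho\|_{L^1}\big).
\end{equation}
Moreover $F$ is continuous, being a sum of two convolutions of an $L^1$ function with an $L^\infty$ function. In view of \eqref{bound}, the further requirements $F\in L^1_{loc}$ and $\rho^m\in H^1_{loc}$ in \cite[Definition 2.1]{CHVY} hold automatically, so the two definitions agree.

\begin{theorem}\label{thm:main}
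Let $m>0$ and let $W$ satisfy {\rm(K1)-(K3)}. Then every stationary state of \eqref{aggregation} has a continuous representative, and this representative is a non-increasing function of $|x-x_0|$ for some $x_0\in\R^d$.
\end{theorem}

We will introduce a quantity $\J[\rho]$ that vanishes for stationary states and is positive unless $\rho$ is symmetric decreasing in the $x_1$ direction. We write $x=(x_1,x')\in\R\times\R^{d-1}$, omitting $x'$ if $d=1$, and we let $F_1$ be the first component of $F$. The equation enters only through the next lemma.

\begin{lemma}\label{lem:balance}
A stationary state $\rho$ has a continuous representative. If $\rho(\cdot,x')$ is positive on $[a,b]$ and $\rho(a,x')=\rho(b,x')$, then
\[
\int_a^b F_1(s,x')\,ds=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{steady} and \eqref{bound}, $\rho^m$ has a bounded gradient, hence a Lipschitz representative. Thus we may take $\rho$ continuous. Then $\rho F$ is continuous, and so $\rho^m\in C^1(\R^d)$. On the open set $\{\rho>0\}$ it follows that $\rho$ is $C^1$ and $F=-\nabla P(\rho)$, where $P$ is a primitive of $h\mapsto mh^{m-2}$ on $(0,\infty)$. The integral therefore equals $P(\rho(a,x'))-P(\rho(b,x'))=0$.
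\end{proof}

\subsection{Some preliminaries about chords}

In this subsection and the next, $\rho$ is any continuous function in $L^1_+(\R^d)\cap L^\infty(\R^d)$, and $F=\nabla W*\rho$. Consider the open region under the graph of $\rho$ and its sections,
\[
\Gamma:=\{X=(x,h):0<h<\rho(x)\},\qquad U_z:=\{s\in\R:\rho(s,x')>h\},
\]
where $z=(x',h)$ ranges over $Z:=\R^{d-1}\times(0,\infty)$. The bounded connected components of $U_z$ are the \emph{chords} over $z$. They form an at most countable family $\Ch_z$ of disjoint open intervals, and $\rho(\cdot,x')$ equals $h$ at both ends of each. Since $\int_Z|U_z|\,dz=|\Gamma|=\|\rho\|_{L^1}<\infty$, for almost every $z$ the set $U_z$ has finite length and is the union of its chords.

We write $c_I$ for the midpoint of a bounded interval $I$. Given $X=(x_1,z)\in\Gamma$, let $(a(X),b(X))$ be the component of $U_z$ containing $x_1$, and let $c(X)$ be its midpoint, which is defined for almost every $X$. The function $c$ is measurable. Indeed, for $r\geq0$ the inequality $b(X)-x_1>r$ says that the compact segment $[x_1,x_1+r]\times\{z\}$ lies in $\Gamma$, which is an open condition on $X$. So $b$ is measurable, and likewise $a$.

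For a unit vector $e$, we call $\rho$ \emph{symmetric decreasing} about the hyperplane $\{x\cdot e=\lambda\}$ if
\begin{equation}\label{symdec}
\rho(y+se)\geq\rho(y+te)\qquad\text{whenever } y\perp e \text{ and } |s-\lambda|\leq|t-\lambda| .
\end{equation}
In particular, $\rho$ is then invariant under reflection in this hyperplane.

\begin{lemma}\label{lem:midpoints}
Let $\lambda\in\R$. If for almost every $z\in Z$ all chords over $z$ have midpoint $\lambda$, then $\rho$ is symmetric decreasing about $\{x_1=\lambda\}$.
\end{lemma}

\begin{proof}
Disjoint intervals cannot share a midpoint, so almost every $U_z$ is empty or an interval centered at $\lambda$. The formula $\rho(s,x')=\int_0^\infty\chi_{U_{(x',h)}}(s)\,dh$ gives \eqref{symdec} on almost every line parallel to $e_1$, and continuity gives it on all of them.
\end{proof}

\subsection{Interaction force between chords}

We weight the force on each chord by the arctangent of its midpoint:
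\begin{equation}\label{defJ}
\J[\rho]:=\int_\Gamma \arctan (c(X))\,F_1(x)\,dX=\int_Z\sum_{I\in\Ch_z}\arctan (c_I)\int_I F_1(s,x')\,ds\,dz .
\end{equation}
The first integrand is bounded and $|\Gamma|<\infty$, so the two expressions agree by Fubini's theorem.

\begin{proposition}\label{prop:J}
We have $\J[\rho]\geq0$. If $\J[\rho]=0$, then $\rho$ is symmetric decreasing about $\{x_1=\lambda\}$ for some $\lambda\in\R$.
\end{proposition}

The proof needs only the direction of the force between two chords. Below, $\sgn 0=0$.

\begin{lemma}\label{lem:sign}
Let $k\in L^1_{loc}(\R)$ be odd, and positive on $(0,\infty)$. For any two nonempty bounded open intervals $I$ and $J$,
\[
\sgn\int_I\int_J k(s-t)\,dt\,ds=\sgn(c_I-c_J).
\]
\end{lemma}

\begin{proof}
Since $\int_a^b k=\int_{|a|}^{|b|}k$, the integral of such a function over an interval has the sign of the midpoint of that interval. Hence, with $r=|J|/2$, the continuous function $g(u):=\int_{u-r}^{u+r}k$ is again odd, and positive on $(0,\infty)$. The double integral is the integral of $g$ over $I-c_J$, an interval with midpoint $c_I-c_J$.
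\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:J}}]
Writing $Y=(y,h')$, we have $F_1(x)=\int_\Gamma\partial_1W(x-y)\,dY$. The kernel $\partial_1W(x-y)$ is integrable on $\Gamma\times\Gamma$ by \eqref{bound}, and it changes sign when $X$ and $Y$ are exchanged. With $z=(x',h)$ and $w=(y',h')$, Fubini's theorem therefore gives
\begin{align}
2\J[\rho]&=\int_\Gamma\int_\Gamma\big(\arctan c(X)-\arctan c(Y)\big)\,\partial_1W(x-y)\,dY\,dX\nonumber\\
&=\int_Z\int_Z\sum_{I\in\Ch_z}\sum_{J\in\Ch_w}(\arctan c_I-\arctan c_J)\left(\int_I\int_J\partial_1W(s-t,x'-y')\,dt\,ds\right)dw\,dz .\label{identity}
\end{align}
By (K1), the function $k(u):=\partial_1W(u,x'-y')$ is odd, and positive for $u>0$. By (K2)-(K3), it is bounded if $d=1$ or $x'\neq y'$, hence for almost every $(z,w)$. For such $(z,w)$, Lemma \ref{lem:sign} shows that every term of the double sum is nonnegative, and positive unless $c_I=c_J$. Thus $\J[\rho]\geq0$.

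Suppose that $\J[\rho]=0$ and, as we may, that $\rho\not\equiv0$. By \eqref{identity}, for almost every $(z,w)$ we have $c_I=c_J$ for all $I\in\Ch_z$ and $J\in\Ch_w$. Since $|\Gamma|>0$, we can fix a $w$ with $\Ch_w\neq\emptyset$ such that this holds for almost every $z$. Choose $J\in\Ch_w$ and apply Lemma \ref{lem:midpoints} with $\lambda=c_J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $\rho\not\equiv0$ be a stationary state. By Lemma \ref{lem:balance} we may take $\rho$ continuous, and the integral of $F_1$ over every chord is zero. Hence $\J[\rho]=0$ by \eqref{defJ}, and Proposition \ref{prop:J} shows that $\rho$ is symmetric decreasing about a hyperplane normal to $e_1$. Rotations map stationary states to stationary states. So for every unit vector $e$, the density $\rho$ is symmetric decreasing about some hyperplane $\{x\cdot e=\lambda(e)\}$.

The last step is standard; compare \cite[Lemma 2.18]{CHVY}. Translate $\rho$ so that $\lambda(e_1)=\dots=\lambda(e_d)=0$. Then $\rho(-x)=\rho(x)$, so for each $e$ the density is invariant under the reflections in both hyperplanes $\{x\cdot e=\pm\lambda(e)\}$. It is thus invariant under their composition, the translation by $4\lambda(e)e$. A nonzero integrable function cannot be periodic, so $\lambda(e)=0$. Any two distinct points of equal norm are exchanged by the reflection in a hyperplane through the origin, and therefore $\rho$ is radial. By \eqref{symdec} with $y=0$, it is non-increasing in $|x|$.
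\end{proof}

\subsection{Adding a confining potential}\label{sec:V}

If the drift $\nabla\cdot(\rho\nabla V)$ is added to the right-hand side of \eqref{aggregation}, the stationary equation becomes
\begin{equation}\label{steadyV}
\nabla\rho^m=-\rho\,(F+\nabla V).
\end{equation}
For radial $V$ with $V'>0$, symmetry is proved in \cite[Section 2.5]{CHVY} when $V'$ is bounded, or when $V'(r)\to\infty$ and $m>1$. In both cases it is assumed that $\rho V\in L^1(\R^d)$. Since we balance the forces on one chord at a time, the behavior of $V$ at infinity plays no role here.

\begin{theorem}\label{thm:V}
Let $m>0$, let $W$ satisfy {\rm(K1)-(K3)}, and let $V\in C^1(\R^d)$ be a strictly increasing function of $|x|$. Then every distributional solution $\rho\in L^1_+(\R^d)\cap L^\infty(\R^d)$ of \eqref{steadyV} has a continuous representative, which is a non-increasing function of $|x|$.
\end{theorem}

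\begin{proof}
The proof of Lemma \ref{lem:balance} applies to the continuous field $F+\nabla V$, with ``locally Lipschitz'' in place of ``Lipschitz''. So we may take $\rho$ continuous, and every chord $I=(a,b)$ over $(x',h)$ satisfies
\[
\int_I F_1(s,x')\,ds=V(a,x')-V(b,x').
\]
The right-hand side has the sign of $|a|-|b|$, which is that of $-c_I$. Every term of the sum in \eqref{defJ} is therefore nonpositive, and negative unless $c_I=0$. But $\J[\rho]\geq0$ by Proposition \ref{prop:J}. Hence for almost every $z$ all chords over $z$ have midpoint $0$, and $\rho$ is symmetric decreasing about $\{x_1=0\}$ by Lemma \ref{lem:midpoints}. By rotation invariance the same is true for every hyperplane through the origin, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
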